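\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}}
\def\ran{{\rm ran\,}} \def\dom{{\rm dom\,}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\half{{\frac{1}{2}}} \def\f{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A Hankel matrix and the Kato problem]{A Hankel matrix and the Kato square root problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a Hankel matrix whose inverse square $B$ is maximal sectorial with an arbitrarily small semi-angle and satisfies $\dom B^\half\ne\dom B^{*\half}$ and $\dom B\cap\dom B^*=\{0\}$. This gives an elementary proof of a theorem of Arlinski\u{\i}. We also give short proofs of his criteria for the equality of the square root domains and of the properties of his families of examples.
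\end{abstract}
\maketitle

\section{Introduction}

A maximal accretive operator $B$ in a complex Hilbert space has exactly one maximal accretive square root $B^\half$. Kato \cite{Kato1961} asked whether
\begin{equation}\label{kato}
\dom B^\half=\dom B^{*\half}
\end{equation}
always holds. Lions \cite{Lions} showed that it fails for $d/dx$ on the half-line.

Sectorial counterexamples are harder to find. The first is due to McIntosh \cite{Mc}. A short version of his argument, given in \cite[Section 3]{Au}, differentiates a holomorphic family of square roots and obtains a contradiction from an unbounded Fourier series. Gomilko \cite{Gom} turned Lions' operator into a sectorial counterexample by replacing $B^{*\half}B^{-\half}$ with a fractional power of it. Further counterexamples, based on Kalton's results on the $H^\infty$ calculus, are in \cite{CK}. Maximal sectorial operators with $\dom B\cap\dom B^*=\{0\}$ were constructed in \cite{AT} from von Neumann's theorem on disjoint domains.

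Arlinski\u{\i} \cite[Theorem 5.6, Corollary 5.7]{Arl} proved that the two phenomena occur together, for every semi-angle.

\begin{theorem}\label{main}
Let $\sH$ be an infinite-dimensional separable complex Hilbert space and let $\alpha\in(0,\pi/2)$. There is an unbounded coercive $m$-$\alpha$-sectorial operator $B$ in $\sH$ such that
\[
\dom B^\half\ne\dom B^{*\half},\qquad \dom B\cap\dom B^*=\{0\}.
\]
\end{theorem}

His proof uses a parametrization of accretive square roots by contractions, the theory of the classes $C_\sH(\alpha)$, an analogue of Gomilko's theorem, and Schm\"udgen's theorem \cite{Sch} on operator ranges. We show that one can simply take $B=T^{-2}$ in $\ell^2$, where $T$ is the matrix
\begin{equation}\label{matrix}
t_{jk}=\int_0^{1/2}x^{j+k}e^{i\gamma\arctan x}\,dx,\qquad j,k\ge0,
\end{equation}
and $\gamma>0$ is small. The paper contains
\begin{enumerate}
\item[({\bf a})] a proof of Theorem \ref{main} from a single identity for this matrix (Section \ref{hankel}); it also exhibits a vector in $\dom B^\half\setminus\dom B^{*\half}$ and shows that $B^{-1}$ is compact;
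\item[({\bf b})] a direct proof of all the criteria for \eqref{kato} in \cite[Theorem 4.8]{Arl} (Section \ref{criteria});
\item[({\bf c})] short proofs of the results on the examples in \cite[Section 5]{Arl}, for the same operators and under the same hypotheses (Section \ref{examples}).
\end{enumerate}
Part ({\bf a}) is independent of ({\bf b}) and ({\bf c}), and no result of \cite{Arl} is assumed anywhere.

Several ideas are borrowed. Working with a bounded accretive $T$ whose square is accretive is the approach of \cite{Arl}, and the operators $Z$ and $Z_0$ below come from there. The exponent $\gamma$ plays the role it has in \cite{Gom}. The description of Hankel matrices by moments is classical, see \cite{Widom}. The duality argument in Section \ref{criteria} is essentially Kato's \cite{Kato1962}. To our knowledge, the example \eqref{matrix} and its proof are new.

\smallskip
{\bf Notations.} We write $\dom$, $\ran$ and $\ker$ for domain, range and kernel, and $P_\sM$ for the orthogonal projection onto a closed subspace $\sM$. The open unit disc is $\dD$, and $H^2$ is its Hardy space, with orthonormal basis $\{z^k\}_{k\ge0}$. Powers of complex numbers are principal. For bounded operators, $\RE X=(X+X^*)/2$ and $\IM X=(X-X^*)/2i$, and $X\lesssim Y$ means that $\|Xf\|\le c\|Yf\|$ for some $c$ and all $f$.

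\section{Maximal sectorial operators}

An operator $B$ is \emph{accretive} if $\RE(Bu,u)\ge0$ on $\dom B$, and \emph{coercive} if $\RE(Bu,u)\ge c\|u\|^2$ there for some $c>0$. It is \emph{$\alpha$-sectorial} if all values $(Bu,u)$ lie in the closed sector $|\arg z|\le\alpha<\pi/2$. The prefix $m$ (maximal) adds the requirement $\ran(I+B)=\sH$. We use three standard facts.

\begin{enumerate}
\item[(F1)] An $m$-accretive $B$ has a unique $m$-accretive square root $B^\half$. This root is $\pi/4$-sectorial, $\dom B$ is a core for it, and $B^{*\half}:=(B^*)^\half=(B^\half)^*$. See \cite[Theorem V.3.35]{Kato} and \cite{Kato1961}.
\item[(F2)] An $m$-sectorial $B$ equals $L(I+iG)L$, where $G$ is bounded and selfadjoint, $L=B_R^\half$, and $B_R\ge0$ is the selfadjoint operator associated with the real part of the closed form of $B$ \cite[Theorem VI.3.2]{Kato}.
\item[(F3)] For bounded operators, $\ran X\subseteq\ran Y$ if and only if $X^*\lesssim Y^*$. If $\|X^*f\|\le\|Y^*f\|$ for all $f$, then $X=YZ$ for a contraction $Z$ \cite{Doug}.
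\end{enumerate}

\begin{lemma}\label{inverse}
Let $T$ be bounded and injective, with $T$ and $T^2$ accretive. Then $B=T^{-2}$ is $m$-accretive, $B^\half=T^{-1}$, and
\[
\begin{array}{ll}
\dom B^\half=\ran T,&\dom B^{*\half}=\ran T^*,\\[1mm]
\dom B=\ran T^2,&\dom B^*=\ran T^{*2}.
\end{array}
\]
If $T^2$ is $\alpha$-sectorial, then $B$ is $m$-$\alpha$-sectorial and coercive.
\end{lemma}

\begin{proof}
If $X$ is bounded, injective and accretive, then $(X^{-1}Xf,Xf)=\overline{(Xf,f)}$ and $\ran(I+X^{-1})=\ran(I+X)=\sH$. So $X^{-1}$ is $m$-accretive, and it is $\alpha$-sectorial if $X$ is. Apply this to $T$ and $T^2$ and use (F1). In the sectorial case the operator $L$ in (F2) is selfadjoint and onto, because $B$ is onto. Hence $L^{-1}$ is bounded, and $\RE(Bu,u)=\|Lu\|^2$ gives coercivity.
\end{proof}

\section{The Hankel matrix}\label{hankel}

Fix $\gamma\in(0,\half)$ and put
\[
\omega(x)=e^{i\gamma\arctan x},\qquad F(z)=\left(\frac{1+iz}{1-iz}\right)^{\gamma}.
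\]
Then $|\arg F|\le\pi\gamma/2$ in $\dD$, and $\omega=\overline\omega F$ on $[0,\half]$. Recall that $(1-iz)^s\in H^2$ exactly when $s>-\half$. In particular, $F\in H^2$.

The matrix \eqref{matrix} satisfies $|t_{jk}|\le2^{-j-k}$, so it defines a compact operator $T$ in $H^2$, with
\begin{equation}\label{form}
(Tf,g)=\int_0^{1/2}\omega f\overline g\,dx,\qquad
(T^*f,g)=\int_0^{1/2}\overline\omega f\overline g\,dx .
\end{equation}
The $j$th Taylor coefficients of $Tf$ and $T^*f$ are $O(2^{-j})$, so both functions are holomorphic in $|z|<2$. Since $\RE\omega>0$, we have $\RE(Tf,f)>0$ for $f\ne0$. Thus $T$ is accretive and injective.

\begin{theorem}\label{explicit}
The operator $B=T^{-2}$ is unbounded, coercive and $m$-$\frac{\pi\gamma}{2}$-sectorial. Moreover, $\dom B\cap\dom B^*=\{0\}$ and
\[
T\big((1-iz)^{\gamma-\half}\big)\in\dom B^\half\setminus\dom B^{*\half}.
\]
\end{theorem}

\begin{proof}
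For $f,g\in H^2$, formula \eqref{form} gives
\[
(Tf-T^*g,z^j)=\int_0^{1/2}\overline\omega\,(Ff-g)\,x^j\,dx,\qquad j\ge0.
\]
By the Weierstrass approximation theorem and the identity theorem,
\begin{equation}\label{key}
Tf=T^*g\quad\Longleftrightarrow\quad g=Ff\ \text{ in }\dD.
\end{equation}
We apply \eqref{key} three times.

\emph{Sectoriality.} Let $f\in H^2$ and $h=Tf$. Since $h$ is bounded in $\dD$, we have $Fh\in H^2$, and so $Th=T^*(Fh)$. Therefore
\[
(T^2f,f)=(T^*(Fh),f)=(Fh,h)=\frac1{2\pi}\int_{|z|=1}F\,|h|^2\,|dz|,
\]
which lies in the sector $|\arg z|\le\pi\gamma/2$. By Lemma \ref{inverse}, $B$ is coercive and $m$-$\frac{\pi\gamma}2$-sectorial. It is unbounded because $T$ is compact.

\emph{The square roots.} The function $f=(1-iz)^{\gamma-\half}$ belongs to $H^2$, but $Ff=(1+iz)^\gamma(1-iz)^{-\half}$ does not. Hence $Tf$ lies in $\ran T=\dom B^\half$ and not in $\ran T^*=\dom B^{*\half}$.

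\emph{The intersection.} If $T^2f=T^{*2}g$, then $T^*g=F\cdot Tf$ in $\dD$. If $Tf\ne0$, this extends $F$ meromorphically to $|z|<2$, which is impossible because $F$ vanishes to the non-integer order $\gamma$ at $z=i$. Thus $Tf=0$, and $\ran T^2\cap\ran T^{*2}=\{0\}$.
\end{proof}

Choosing $\gamma\le2\alpha/\pi$ and identifying $\sH$ with $H^2$ proves Theorem \ref{main}.

\section{Criteria for the equality of the domains}\label{criteria}

Let $B$ be any $m$-accretive operator with a bounded inverse. Put
\[
T=B^{-\half},\qquad Q=\RE T\ge0,\qquad R=(\RE B^{-1})^\half .
\]
From $0\le R^2=Q^2-(\IM T)^2$ we get $\|(\IM T)f\|\le\|Qf\|$. Since $T$ is injective, so are $Q$ and $T^*$. By (F3), $Z=iQ^{-1}\IM T$ is a contraction. We have
\begin{gather}
T=Q(I+Z),\qquad T^*=Q(I-Z),\label{TZ}\\
\|Rf\|^2=\RE(Tf,T^*f)=\|Qf\|^2-\|Z^*Qf\|^2,\label{R}\\
4\|Qf\|^2=\|Tf\|^2+\|T^*f\|^2+2\|Rf\|^2.\label{Q}
\end{gather}

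\begin{theorem}[{\cite[Theorem 4.8]{Arl}}]\label{crit}
Each of the following is equivalent to \eqref{kato}:
\begin{enumerate}
\item $B^\half B^{*-\half}$ is bounded and has a bounded inverse;
\item $\ran(I+Z)=\ran(I-Z)=\sH$;
\item $\ran(I-Z^2)=\sH$;
\item $\ran Q\subseteq\dom B^\half\cap\dom B^{*\half}$.
\end{enumerate}
If $B$ is $m$-sectorial and $\mathcal V=\dom B_R^\half$, so is each of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item $\dom B^\half=\mathcal V$;
\item $\dom B^{*\half}=\mathcal V$;
\item $\dom B^\half\subseteq\mathcal V$ and $\dom B^{*\half}\subseteq\mathcal V$;
\item $\mathcal V\subseteq\dom B^\half\cap\dom B^{*\half}$;
\item $\|Z\|<1$;
\item $\|Qf\|^2\le c\,\RE(B^{-1}f,f)$ for some $c$ and all $f$;
\item $\|Tf\|^2+\|T^*f\|^2\le c\,\RE(B^{-1}f,f)$ for some $c$ and all $f$;
\item $\ran Q=\ran R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ranges of $I+Z$ and $I-Z$ add up to $\sH$, so they coincide only if both equal $\sH$. By \eqref{TZ}, conditions \eqref{kato}, (2) and (4) are therefore equivalent. Since $I+Z$ and $I-Z$ commute, (2) is equivalent to (3).

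The operators $I\pm Z$ are injective by \eqref{TZ}. Being accretive, they have dense ranges. Hence
\begin{equation}\label{cayley}
B^\half B^{*-\half}=(I+Z)^{-1}(I-Z)=2(I+Z)^{-1}-I
\end{equation}
and its inverse $2(I-Z)^{-1}-I$ are closed and densely defined. They are both bounded exactly when (2) holds.

Now let $B$ be $m$-sectorial. By (F2), with $L^{-1}$ bounded as before,
\[
B^{-1}=L^{-1}(I+iG)^{-1}L^{-1},\qquad R^2=L^{-1}(I+G^2)^{-1}L^{-1}.
\]
Thus $R\lesssim L^{-1}\lesssim R$, so $\mathcal V=\ran R$ by (F3). Also
\begin{equation}\label{two}
\|Rf\|^2\le\|Tf\|\,\|T^*f\|,\qquad |(Tf,T^*g)|\le c\,\|Rf\|\,\|Rg\|.
\end{equation}
The first inequality shows that $T\lesssim R$ implies $R\lesssim T^*$. The second gives the converse, since $\ran T^*$ is dense. The same holds with $T$ and $T^*$ interchanged. By (F3) this says that
\[
\ran T^*\subseteq\mathcal V\iff\mathcal V\subseteq\ran T,\qquad
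\ran T\subseteq\mathcal V\iff\mathcal V\subseteq\ran T^*.
\]
So (5)--(8) are equivalent, and they imply \eqref{kato}. Conversely, \eqref{kato} gives $T\lesssim T^*\lesssim T$. The first inequality in \eqref{two} then gives $R\lesssim T$ and $R\lesssim T^*$, which is (8).

Finally, (7)$\iff$(11) by (F3), and (11)$\iff$(10) by \eqref{Q}. By \eqref{R} and the density of $\ran Q$, (10)$\iff$(9). Since $R\lesssim Q$ always holds, (10)$\iff$(12) by (F3).
\end{proof}

\section{Further examples}\label{examples}

\subsection{Maximal symmetric operators}

\begin{theorem}[{\cite[Theorem 5.1]{Arl}}]
Let $A$ be maximal symmetric but not selfadjoint, with $i$ in its resolvent set. Then \eqref{kato} fails for the $m$-accretive operator $B=iA$.
\end{theorem}

\begin{proof}
Suppose that \eqref{kato} holds. By the closed graph theorem, the form $q(u)=\RE(B^\half u,B^{*\half}u)$ is continuous in the graph norm of $B^\half$. On the core $\dom B$ it equals $\RE(Bu,u)=0$, so $q=0$. But $A$ is not selfadjoint, so there is $v\ne0$ with $A^*v=iv$, that is, $B^*v=v$. Then $q(v)=\RE(v,B^*v)=\|v\|^2\ne0$, a contradiction.
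\end{proof}

\subsection{Operators generated by an isometry}

Let $Q\ge0$ be bounded and injective, and let $\sM\ne\sH$ be a closed subspace with $\sM^\perp\cap\ran Q=\{0\}$. Then $P_\sM Q$ is injective, and its range is dense in $\sM$. In the polar decomposition $P_\sM Q=V(QP_\sM Q)^\half$, the factor $V$ is therefore an isometry of $\sH$ onto $\sM$, and $QV=(P_\sM Q)^*V=(QP_\sM Q)^\half$. So the isometry
\[
Z_0=iV=iQ^{-1}(QP_\sM Q)^\half
\]
satisfies $QZ_0=-Z_0^*Q$.

By von Neumann's inequality $\|\psi(Z_0)\|\le\max_{\overline\dD}|\psi|$, the polynomial calculus for $Z_0$ extends to the disc algebra \cite{SF}. Let $\Phi$ be the set of odd functions $\f$ in that algebra which have real Taylor coefficients, satisfy $|\f|\le1$, and vanish in $\overline\dD$ only at $0$. For $\f\in\Phi$ put
\[
Z=\f(Z_0),\qquad T=Q(I+Z).
\]
For $\alpha\in(0,\pi/2)$ consider the lens
\[
\Lambda_\alpha=\{z:|z\sin\alpha\pm i\cos\alpha|\le1\}
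=\{z:2|\IM z|\le(1-|z|^2)\tan\alpha\}.
\]

\begin{theorem}\label{general}
The operator $B_\f=T^{-2}$ is unbounded and $m$-accretive, with $B_\f^{-\half}=T$ and $\RE T=Q$. Moreover:
\begin{enumerate}
\item if $\f(\dD)\subseteq\Lambda_\alpha$, then $B_\f$ is coercive and $m$-$\alpha$-sectorial;
\item if $\f(1)=1$, then $\dom B_\f^\half\ne\dom B_\f^{*\half}$; if $\max|\f|<1$, both domains equal $\ran Q$;
\item if $\sM\cap\ran Q=\{0\}$, then $\dom B_\f\cap\dom B_\f^*=\{0\}$;
\item if $\f(z)=z^{2n+1}$, $n\ge0$, then $B_\f$ is not sectorial, while $B_\f^\half B_\f^{*-\half}$ is $m$-accretive and $iB_\f^\half B_\f^{*-\half}$ is maximal symmetric and not selfadjoint;
\item if $\f(z)=z$, then the conditions $\sM\cap\ran Q=\{0\}$, $\ker\RE T^2=\{0\}$ and $\dom B_\f\cap\dom B_\f^*=\{0\}$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\f$ is a uniform limit of odd real polynomials, $QZ=-Z^*Q$. Hence $\RE T=Q$, so $T$ is accretive and injective, and
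\[
T=(I-Z^*)Q,\qquad T^*=(I+Z^*)Q=Q(I-Z).
\]
With $g=Qf$ we obtain
\begin{equation}\label{square}
(T^2f,f)=(Tf,T^*f)=\|g\|^2-\|Z^*g\|^2+2i\,\IM(Zg,g).
\end{equation}
Thus $T^2$ is accretive and Lemma \ref{inverse} applies. The operator $B_\f$ is unbounded because $\dom B_\f\subseteq\ran Q\ne\sH$.

(1) By von Neumann's inequality, $\|(Z^*\sin\alpha\pm i\cos\alpha)g\|\le\|g\|$. Squaring gives
\begin{equation}\label{lens}
2|\IM(Zg,g)|\le(\|g\|^2-\|Z^*g\|^2)\tan\alpha,\qquad g\in\sH.
\end{equation}
By \eqref{square} and the density of $\ran Q$, this is equivalent to the $\alpha$-sectoriality of $T^2$.

(2) Take a unit vector $e\perp\sM$ and $0<r<1$. The nonzero vector $k_r=\sum_{n\ge0}r^nZ_0^ne$ satisfies $Z_0^*k_r=rk_r$, so $Z^*k_r=\f(r)k_r$. If $\f(1)=1$, letting $r\to1$ shows that $1$ is in the spectrum of $Z$. As $I-Z$ is injective, it is not onto, and condition (2) of Theorem \ref{crit} fails. If $\max|\f|<1$, then $I\pm Z$ are invertible and $\ran T=\ran T^*=\ran Q$.

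(3) Write $\f=z^k\psi$ with $k\ge1$ and $\psi$ invertible in the disc algebra. Then $Z$ is injective and $\ran Z=\ran Z_0^k\subseteq\sM$. Let $T^2f=T^{*2}g$, and put $u=Tf$, $v=T^*g$. Both vectors lie in $\ran Q$, and $(I+Z)u=(I-Z)v$. Hence
\[
v-u=Z(u+v)\in\sM\cap\ran Q=\{0\}.
\]
So $u=v$ and $Zu=0$, whence $u=0$.

(4) Here $Z$ is a non-unitary isometry. If \eqref{lens} held, the choice $g=Zh$ would give $\IM(Zh,h)=0$ for all $h$. Then $Z$ would be selfadjoint and therefore unitary. The other claims follow from \eqref{cayley}, which shows that $I+B_\f^\half B_\f^{*-\half}$ is onto and that $iB_\f^\half B_\f^{*-\half}$ is the Cayley transform of the isometry $-Z$.

(5) By \eqref{square}, $\RE T^2=QP_{\sM^\perp}Q$, so the first two conditions are equivalent. They imply the third by (3). If $(\RE T^2)f=0$ with $f\ne0$, then $T^2f=-T^{*2}f$ is a nonzero vector in $\dom B_\f\cap\dom B_\f^*$.
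\end{proof}

For $n\ge0$, $t\ge0$ and $0<\gamma<1$, the functions
\[
p_n(z)=z^{2n+1},\quad e_t(z)=ze^{-t(1-z^2)},\quad
w_\gamma(z)=\frac{(1+z)^\gamma-(1-z)^\gamma}{(1+z)^\gamma+(1-z)^\gamma}
\]
and their compositions belong to $\Phi$ and equal $1$ at $z=1$. The choices $\f=p_n$ and $\f=e_t$ give the operators of \cite[Theorem 5.2, Corollaries 5.3 and 5.4]{Arl}. The operators of \cite[Theorem 5.6]{Arl} are those in the next statement.

\begin{corollary}\label{sect}
For $\f=p_n\circ w_\gamma$ and $\f=e_t\circ w_\gamma$, the operator $B_\f$ is unbounded and $m$-$\frac{\pi\gamma}2$-sectorial, and \eqref{kato} fails for it. If $\sM\cap\ran Q=\{0\}$, then $\dom B_\f\cap\dom B_\f^*=\{0\}$. The families $B_{e_t}$ and $B_{e_t\circ w_\gamma}$ are norm-resolvent continuous in $t$.
\end{corollary}

\begin{proof}
A point $z\in\dD$ lies in $\Lambda_\alpha$ exactly when $|\arg\frac{1-z}{1+z}|\le\alpha$. Since $\frac{1-w_\gamma}{1+w_\gamma}=\big(\frac{1-z}{1+z}\big)^\gamma$, we get $w_\gamma(\dD)\subseteq\Lambda_{\pi\gamma/2}$. For $\psi\in\Phi$, the Schwarz--Pick inequality at the points $z,\overline z$ reads
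\[
\frac{|\IM\psi(z)|}{1-|\psi(z)|^2}\le\frac{|\IM z|}{1-|z|^2},
\]
so $\psi$ maps every lens into itself. Now apply Theorem \ref{general}. Finally, $t\mapsto e_t$ is continuous in the supremum norm, so $B_\f^{-1}=T^2$ is norm continuous in $t$.
\end{proof}

The families of \cite[Theorem 5.5, Corollary 5.7]{Arl} rely on a system of subspaces from \cite{AZ}. Moments give a direct substitute.

\begin{corollary}
There are a bounded injective $Q\ge0$ and subspaces $\sM(\xi)$, $\xi\in\dC$, for which the corresponding operators $B_\f(\xi)$ have the following properties.
\begin{enumerate}
\item For $\f(z)=z$ they are not sectorial and \eqref{kato} fails. For $\f=w_{2\alpha/\pi}$ they are coercive and $m$-$\alpha$-sectorial, and \eqref{kato} fails. For $\f(z)=z\tan\frac\alpha2$ they are coercive and $m$-$\alpha$-sectorial, and both sides of \eqref{kato} equal $\ran Q$.
\item In all three cases $\dom B_\f(\xi)\cap\dom B_\f(\xi)^*=\{0\}$ and $\RE B_\f(\xi)^{-\half}=Q$. The ranges of the operators $\IM B_\f(\xi)^{-\half}$ are dense, and any two of them have direct sum $\ran Q$.
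\item In the first and third cases the family is norm-resolvent continuous in $\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\sH=H^2\oplus H^2$ and $Q=Q_+\oplus Q_-$, where
\[
(Q_+f,g)=\int_0^{1/2}f\overline g\,dx,\qquad (Q_-f,g)=\int_{-1/2}^0f\overline g\,dx.
\]
As in the proof of \eqref{key}, $Q_+f=Q_-g$ forces $f=g=0$. Put $\eta=1+\xi/(1+|\xi|)$, which is a continuous, injective and nowhere zero function of $\xi$, and let
\[
\sM(\xi)=\{(u,\eta u):u\in H^2\},\qquad\text{so that}\qquad
\sM(\xi)^\perp=\{(-\overline\eta u,u):u\in H^2\}.
\]
Both subspaces meet $\ran Q$ trivially. Also $\sM(\xi)\dotplus\sM(\zeta)=\sH$ for $\xi\ne\zeta$, and $P_{\sM(\xi)}$ is norm continuous in $\xi$.

The disc $|z|\le\tan\frac\alpha2$ lies in $\Lambda_\alpha$, so Theorem \ref{general} and Corollary \ref{sect} give (1) and the first sentence of (2). Each of the three functions has a simple zero at $0$, so $\ran Z=\sM(\xi)$. Hence the injective selfadjoint operator $\IM T=-iQZ$ has the dense range $Q\sM(\xi)$, which completes (2). For $\f(z)=cz$ we have $T=Q+ic(QP_{\sM(\xi)}Q)^\half$, which gives (3).
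\end{proof}

\begin{thebibliography}{99}
\bibitem{Arl} Yu.~Arlinski\u{\i}, \emph{On the Kato square root problem}, arXiv:2105.03900 (2021).
\bibitem{AT} Yu.~Arlinski\u{\i} and C.~Tretter, \emph{Everything is possible for the domain intersection $\dom T\cap\dom T^*$}, arXiv:1911.05042 (2019).
\bibitem{AZ} Yu.~Arlinski\u{\i} and V.~Zagrebnov, \emph{Around the Van Daele--Schm\"udgen theorem}, Integral Equations Operator Theory 81 (2015), 53--95.
\bibitem{Au} P.~Auscher, \emph{Lectures on the Kato square root problem}, arXiv:math/0108029 (2001).
\bibitem{CK} R.~Chill and S.~Kr\'ol, \emph{Note on the Kato property of sectorial forms}, J. Operator Theory 88 (2022), 191--204.
\bibitem{Doug} R.~G.~Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966), 413--415.
\bibitem{Gom} A.~M.~Gomilko, \emph{Question of the domains of definition of fractional powers of accretive operators}, Math. Notes 43 (1988), 129--133.
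\bibitem{Kato1961} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan 13 (1961), 246--274.
\bibitem{Kato1962} T.~Kato, \emph{Fractional powers of dissipative operators, II}, J. Math. Soc. Japan 14 (1962), 242--248.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.
\bibitem{Lions} J.-L.~Lions, \emph{Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs}, J. Math. Soc. Japan 14 (1962), 233--241.
\bibitem{Mc} A.~McIntosh, \emph{On the comparability of $A^{1/2}$ and $A^{*1/2}$}, Proc. Amer. Math. Soc. 32 (1972), 430--434.
\bibitem{Sch} K.~Schm\"udgen, \emph{On domains of powers of closed symmetric operators}, J. Operator Theory 9 (1983), 53--75.
\bibitem{SF} B.~Sz.-Nagy and C.~Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.
\bibitem{Widom} H.~Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. 121 (1966), 1--35.
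\end{thebibliography}

\end{document}
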